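\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Ei}{E^{\rm inc}}
\newcommand{\Hi}{H^{\rm inc}}
\newcommand{\Es}{E^{\rm sc}}
\newcommand{\Hs}{H^{\rm sc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Electromagnetic scattering by singular domains]{On electromagnetic scattering by domains with singular boundary points}
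\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that boundary singularities almost always scatter for the time-harmonic Maxwell system. If an isotropic Lipschitz medium with analytic coefficients does not scatter some incident wave, then its boundary is real analytic near every point where that wave is non-degenerate. For a nonmagnetic medium this only asks that the contrast and the incident electric field be nonzero at the point. In particular, a homogeneous Lipschitz body whose boundary fails to be analytic somewhere scatters every plane wave at every frequency. For elliptically polarized waves and nonmagnetic media we need no a priori regularity: at each such point the boundary is analytic or the exterior is thin.
\end{abstract}

\subjclass[2020]{35Q61, 35R35, 35P25}
\keywords{Maxwell's equations, nonscattering media, free boundary, blowup solutions}

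\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical model}

Let $D\subset\R^3$ be a bounded open set with exterior $G=\R^3\setminus\overline D$, and write $\chi=\chi_D$. We always assume that $G$ is connected, $\p G=\p D$ and $|\p D|=0$. The permittivity and permeability $\varepsilon,\mu\in L^\infty(D)$ are real scalar functions with positive lower bounds. Fix a wave number $\kappa>0$. An incident wave is a nontrivial solution of
\[
\curl\Ei=i\kappa\Hi,\qquad \curl\Hi=-i\kappa\Ei\qquad\text{in }\R^3 .
\]
A total field $(E,H)=(\Ei+\Es,\Hi+\Hs)\in L^2_{\rm loc}$ solves
\[
\curl E=i\kappa\bigl(1+(\mu-1)\chi\bigr)H,\qquad \curl H=-i\kappa\bigl(1+(\varepsilon-1)\chi\bigr)E\qquad\text{in }\R^3,
\]
with $(\Es,\Hs)$ subject to the Silver--M\"uller radiation condition.

The medium $(D,\varepsilon,\mu)$ is \emph{nonscattering} for the incident wave if there is a total field whose scattered part has zero far field pattern. Otherwise it \emph{scatters} the wave. In the nonscattering case, Rellich's lemma \cite[Chapter 6]{CK} and analyticity in $G$ give
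\begin{equation}\label{eq:ns}
\left\{\begin{aligned}
&\curl\Es=i\kappa(\mu\Hs+Q\chi),\quad \curl\Hs=-i\kappa(\varepsilon\Es+P\chi)&&\text{in }\R^3,\\
&\Es=\Hs=0&&\text{in }G,
\end{aligned}\right.
\end{equation}
where
\[
P=(\varepsilon-1)\Ei,\qquad Q=(\mu-1)\Hi .
\]

For acoustic waves, nonscattering forces the boundary to be regular wherever the contrast and the incident wave are nonzero \cite{CV23,SS21}. Whether the same holds for Maxwell's equations has, as far as we know, remained open. We show that it does. The proofs use \eqref{eq:ns} only near one boundary point.

\subsection{Definitions and terminology}

Fix $x_0\in\p D$. We say that $\varepsilon,\mu$ are $C^2$, $C^\infty$ or analytic \emph{near $x_0$} if they agree there with positive functions of that class defined in a ball around $x_0$. The extensions keep the same names, and \eqref{eq:ns} is unaffected.

\begin{definition}\label{def:nd}
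The incident wave is \emph{non-degenerate at $x_0$} if one of the following holds:
\begin{enumerate}
\item[(N1)] $\mu\equiv1$ near $x_0$ and $P(x_0)\ne0$;
\item[(N2)] $\varepsilon\equiv1$ near $x_0$ and $Q(x_0)\ne0$;
\item[(N3)] the vectors $\re P,\im P,\re Q,\im Q$ at $x_0$ span a subspace of $\R^3$ of dimension at least two.
\end{enumerate}
\end{definition}

None of these conditions involves the normal to $\p D$.

\begin{definition}
The exterior is \emph{thin at $x_0$} if
\[
\int_{G\cap B_1(x_0)}|x-x_0|^{-3}\,dx<\infty .
\]
It is \emph{quasiconvex near $x_0$} if there are $C,r>0$ such that any $x,y\in G\cap B_r(x_0)$ are joined in $G$ by a curve of length at most $C|x-y|$.
\end{definition}

A thin exterior has Lebesgue density zero at $x_0$. The exterior of a Lipschitz domain is quasiconvex near every boundary point and thin at none.

\subsection{Methodology}

The starting point is the approach of Kow, Salo and Shahgholian \cite{KSS25}, which builds on \cite{SS25}. They read nonscattering as a free boundary problem with a source on $\p D$, and study it by blowup with no assumption on the sign of the solution or of the source.

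Taking the divergence in \eqref{eq:ns} shows that, to leading order, $\Es$ is the gradient of a function $v$ with
\begin{equation}\label{eq:bern}
\Delta v=b\cdot\nabla\chi,\qquad v=0\ \text{ in }G,\qquad b=-P/\varepsilon .
\end{equation}
This is the Bernoulli problem of \cite{KSS25}. By itself it does not give regularity: if $b$ is a real constant vector, every cylinder parallel to $b$ solves it with $v=0$. Nor can one expect $b\cdot\nu$ to have a sign on all of $\p D$, because $\Ei$ has zero flux through $\p D$.

Our main observation is that \eqref{eq:ns} contains relations of type \eqref{eq:bern} for \emph{two independent} real vectors $b$, and that two are enough. Let $N$ be the Newtonian potential of $D$. Each relation says that $D^2N\,b$ is H\"older continuous from the outside. In $G$ the matrix $D^2N$ is symmetric and trace free, so two of its columns determine the third. This leads to a vector field $U$ that vanishes in $G$ and satisfies
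\[
\dv U\approx\chi,\qquad \curl U\approx0 .
\]

We study the blowups of $U$ with the Alt--Caffarelli--Friedman functional \cite{ACF}. It was applied to directional derivatives in the no-sign obstacle problem in \cite{CKS}, and versions with error terms go back to \cite{CJK}. The link between free boundaries and exterior potentials appears in \cite{Wil,CKS}. For higher regularity we replace the hodograph transform of \cite{KN} by Angenent's parameter trick \cite{Ang}, which was brought to free boundary problems in \cite{KLM}.

\subsection{Statements of the main results and related work}

In brief:
\begin{itemize}
\item A nonscattering Lipschitz boundary is regular at all non-degenerate points (Theorem \ref{thm:1}).
\item Singular boundaries therefore scatter every plane wave (Corollary \ref{cor:plane}).
\item The dimension in (N3) cannot be lowered (Example \ref{ex:cube}).
\item For rough domains, the boundary is regular or the exterior is thin (Theorem \ref{thm:2}).
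\end{itemize}

\subsubsection{Lipschitz domains}

\begin{theorem}\label{thm:1}
Let $D$ be a Lipschitz domain and let $\varepsilon,\mu$ be $C^2$ near $x_0\in\p D$. Suppose that $(D,\varepsilon,\mu)$ is nonscattering for an incident wave that is non-degenerate at $x_0$. Then $\p D$ is $C^{1,\beta}$ near $x_0$ for some $\beta>0$. If $\varepsilon,\mu$ are $C^\infty$, respectively analytic, near $x_0$, then so is $\p D$.
\end{theorem}

\begin{corollary}\label{cor:plane}
Let $D$ be a Lipschitz domain and let $\varepsilon,\mu$ be constants with $(\varepsilon,\mu)\neq(1,1)$. If $\p D$ fails to be real analytic at some point, then the medium scatters every plane wave, for every wave number, direction and polarization.
\end{corollary}

\begin{corollary}\label{cor:all}
Let $D$ be a Lipschitz domain and let $\Sigma\subset\p D$ be nonempty, relatively open and nowhere analytic. Suppose that near each point of $\Sigma$ one has $\mu\equiv1$, while $\varepsilon$ is analytic and different from $1$. Then the medium scatters every incident wave.
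\end{corollary}

\begin{example}[Sharpness of (N3)]\label{ex:cube}
This is an electromagnetic version of the nonscattering squares in \cite{CVX,KSS24}. Let $D=(0,\pi)^3$, $\kappa=\sqrt2$, $\varepsilon=a$ and $\mu=1/a$, where $0<a\neq1$. Take
\[
\Ei=(0,0,\sin x_1\sin x_2),\qquad \Hi=(i\kappa)^{-1}(\sin x_1\cos x_2,-\cos x_1\sin x_2,0).
\]
Then $\nu\times\Ei=0$ on $\p D$. The field equal to $(\Ei/a,\Hi)$ in $D$ and to $(\Ei,\Hi)$ in $G$ is therefore a total field, and the cube is nonscattering. On the open edge $x_2=x_3=0$ we have $P=0$ and $Q\ne0$, and the span in (N3) is a line. So ``two'' cannot be replaced by ``one'' in (N3), and the condition $\varepsilon\equiv1$ cannot be dropped from (N2).
\end{example}

The fact that corners scatter was discovered for the Helmholtz equation in \cite{BPS}. For Maxwell's equations, the closest results we know are \cite{LX,BLX,DFLW}. They use complex geometrical optics solutions and treat right-angled corners, polyhedral corners and cones, under admissibility or regularity hypotheses on the fields. Theorem \ref{thm:1} allows any Lipschitz singularity and assumes nothing about the fields beyond $L^2_{\rm loc}$. It also detects the failure of analyticity on a $C^\infty$ boundary. At degenerate points, some of which are covered by \cite{LX}, we make no claim.

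Scalar equations with a jump in the leading coefficient are treated in \cite{AI,CVX,KSS24}, at points where $b\cdot\nu$ stays away from zero. As pointed out in \cite{HV}, those results do not give an analytic boundary even for plane waves. Theorem \ref{thm:1} includes the points where the incident field is tangent to $\p D$. The blowup method has also been applied to elastic corners and edges in \cite{KSS26}. See \cite{CV26} for a recent survey.

\subsubsection{Domains without a priori regularity}

The next result is an electromagnetic counterpart of the dichotomy of Salo and Shahgholian \cite{SS21}.

\begin{theorem}\label{thm:2}
Let $\varepsilon,\mu$ be $C^2$ near $x_0\in\p D$. Suppose that $(D,\varepsilon,\mu)$ is nonscattering for an incident wave, and that one of the following holds:
\begin{enumerate}
\item[(a)] the wave is non-degenerate at $x_0$, and $G$ is quasiconvex near $x_0$;
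\item[(b)] $\mu\equiv1$ near $x_0$, and $\re P(x_0)$, $\im P(x_0)$ are linearly independent.
\end{enumerate}
Then either $G$ is thin at $x_0$, or $D$ is near $x_0$ the region above the graph of a $C^{1,\beta}$ function. In the second case, this function is $C^\infty$, respectively analytic, if $\varepsilon,\mu$ are.
\end{theorem}

Theorem \ref{thm:1} is a special case of (a). If the medium is nonmagnetic and $\varepsilon(x_0)\ne1$, then (b) holds for every plane wave that is not linearly polarized. Anisotropic media are not treated here.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}: $C^{1,\beta}$ regularity}

We assume the hypotheses of Theorem \ref{thm:2} and take $x_0=0$. The letter $B$ denotes a ball centered at $0$, which may shrink from line to line. Let $\Gamma(x)=-1/(4\pi|x|)$ and $N=\Gamma*\chi$. Then $\Delta N=\chi$, $N\in C^1(\R^3)$, and $D^2N$ belongs to BMO and to $L^p$ for all $1<p<\infty$.

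In Section \ref{sec:red} we construct the field $U$. Sections \ref{sec:mono} and \ref{sec:blow} give a monotonicity formula and identify the blowups. Section \ref{sec:flat} proves non-degeneracy, and Section \ref{sec:concl} shows that $\p D$ is a graph.

\subsection{Reduction to a div--curl system}\label{sec:red}

\begin{lemma}\label{lem:system}
There are real vector fields $\omega^1,\dots,\omega^L\in L^2(B;\R^3)$, vanishing in $G$, such that
\begin{equation}\label{eq:sys}
\curl\omega^j=F^j(x,\omega,\chi),\qquad \dv(\omega^j-b^j\chi)=f^j(x,\omega,\chi)\qquad\text{in }B .
\end{equation}
Here $b^j\in C^2(B;\R^3)$, the functions $F^j,f^j$ are linear in $(\omega,\chi)$ with $C^1$ coefficients, and
\begin{equation}\label{eq:rank}
\dim\operatorname{span}\{b^1(0),\dots,b^L(0)\}\ge2 .
\end{equation}
All coefficients are $C^\infty$ or analytic if $\varepsilon,\mu$ are. In case (b), some of the $\omega^j$ are gradients of functions $u^j\in H^1(B)$ that vanish in $G$, and the corresponding vectors $b^j(0)$ span $\R^3$.
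\end{lemma}

\begin{proof}
By \eqref{eq:ns}, the fields $\varepsilon\Es+P\chi$ and $\mu\Hs+Q\chi$ are divergence free. Hence
\[
\dv\Bigl(\Es+\frac P\varepsilon\chi\Bigr)=-\frac{\nabla\varepsilon}{\varepsilon}\cdot\Bigl(\Es+\frac P\varepsilon\chi\Bigr),
\]
and likewise for $\Hs$. So the real and imaginary parts of $\Es,\Hs$ solve a system \eqref{eq:sys}, in which the $b^j$ are the real and imaginary parts of $-P/\varepsilon$ and $-Q/\mu$. This settles (N3).

Assume (N1), which includes case (b). Then $\dv\Hs=0$ and $\curl\Hs\in L^2$, so $\Hs\in H^1(B)$. Moreover,
\[
\Delta\Hs=-\curl\curl\Hs=i\kappa\,\nabla\chi\times P+i\kappa\bigl(i\kappa\varepsilon\Hs+\nabla\varepsilon\times\Es+\chi\curl P\bigr).
\]
Add to the previous list the gradients of the real and imaginary parts of $\Hs_1,\Hs_2,\Hs_3$. They are curl free. Since $(\nabla\chi\times P)\cdot e_k=(P\times e_k)\cdot\nabla\chi$, they satisfy \eqref{eq:sys} with $b^j$ the real and imaginary parts of $i\kappa P\times e_k$. At $0$ these vectors span the plane $q^\perp$ for each nonzero $q\in\{\re P(0),\im P(0)\}$. This gives \eqref{eq:rank}, and in case (b) they span $\R^3$.

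Finally, (N2) becomes (N1) under the substitution $(E,H,\varepsilon,\mu)\mapsto(H,-E,\mu,\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:hess}
For each $j$, we have $\omega^j-D^2N\,b^j\in C^{1/2}(B)$. There is a matrix function $S\in C^{1/2}(B)$ with $D^2N=S$ in $G\cap B$.
\end{lemma}

\begin{proof}
For $b\in C^2$,
\[
\curl(D^2N\,b)=\sum_k\nabla b_k\times\nabla\p_kN,\qquad
\dv(D^2N\,b)=b\cdot\nabla\chi+\sum_k\nabla b_k\cdot\nabla\p_kN .
\]
Thus the divergence and curl of $\tilde\omega^j=\omega^j-D^2N\,b^j$ are functions bounded by $C(1+|\omega|+|D^2N|)$. Interior estimates for the div--curl system give $\tilde\omega^j\in H^1\subset L^6$, so that $\omega\in L^6$. A second application gives $\tilde\omega^j\in W^{1,6}\subset C^{1/2}$.

In $G$ we have $D^2N\,b^j=-\tilde\omega^j$. Apply the Gram--Schmidt process to two of the $b^j$ that are independent at $0$. This gives a $C^2$ orthonormal frame $q_1,q_2,q_3$ such that $D^2N\,q_1$ and $D^2N\,q_2$ agree in $G$ with $C^{1/2}$ functions on $B$. By symmetry, this accounts for all entries of $D^2N$ in the frame except one. Since $\Delta N=0$ in $G$, the last entry there is
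\[
q_3\cdot D^2N\,q_3=-q_1\cdot D^2N\,q_1-q_2\cdot D^2N\,q_2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:U}
There is $U\in H^1(B;\R^3)$ with
\begin{equation}\label{eq:U}
U=0\ \text{ in }G\cap B,\qquad \nabla U-D^2N\in C^{1/2}(B).
\end{equation}
\end{lemma}

\begin{proof}
In case (a), integrate $D^2N=S$ along the curves given by quasiconvexity. For $x,y\in G$ near $0$ this gives
\[
|\nabla N(x)-\nabla N(y)-S(y)(x-y)|\le C|x-y|^{3/2}.
\]
By continuity the same holds in $\overline G$. Whitney's extension theorem \cite[Chapter VI]{Ste} provides $V\in C^{1,1/2}(\R^3;\R^3)$ with $V=\nabla N$ in $G$ near $0$. Take $U=\nabla N-V$.

In case (b), choose $C^2$ functions $c_{kj}$ with $\sum_jc_{kj}b^j=e_k$, where $j$ runs over the indices for which $\omega^j=\nabla u^j$. Put $U_k=\sum_jc_{kj}u^j$. We have $u^j\in W^{1,6}\subset C^{1/2}$, so Lemma \ref{lem:hess} gives
\[
\nabla U_k-D^2N\,e_k=\sum_j\bigl(c_{kj}\tilde\omega^j+u^j\nabla c_{kj}\bigr)\in C^{1/2}. \qedhere
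\]
\end{proof}

\subsection{Growth and almost monotonicity}\label{sec:mono}

Until Proposition \ref{prop:C1} we use only \eqref{eq:U}. Set
\[
g=\dv U-\chi,\qquad \gamma=\curl U .
\]
These are $C^{1/2}$ functions. The functions $U,g,\gamma$ are continuous and vanish in $G$, so they also vanish on $\p D$. For a unit vector $e$,
\begin{equation}\label{eq:lap}
\Delta(e\cdot U)=\dv Y\ \text{ in }D\cap B,\qquad Y=ge-\gamma\times e .
\end{equation}

Fix a small $r_0>0$. Below, $z\in\p D\cap B_{r_0}$ and $0<r\le r_0$, and constants are independent of $z,r,e$. We have $|Y(x)|\le C|x-z|^{1/2}$. Since $\nabla U$ is locally in BMO and $U(z)=0$, the John--Nirenberg and Morrey inequalities give
\begin{equation}\label{eq:log}
\Bigl(r^{-3}\int_{B_r(z)}|\nabla U|^4\Bigr)^{1/4}+\frac1r\sup_{B_r(z)}|U|\le C\log\frac1r .
\end{equation}
Define
\[
I_\pm(z,r,e)=\int_{B_r(z)}\frac{|\nabla(e\cdot U)_\pm|^2}{|x-z|}\,dx,\qquad
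W(z,r)=\sup_{|e|=1}\frac{I_+I_-}{r^4}.
\]
Summing \eqref{eq:log} over dyadic annuli shows that $I_\pm\le Cr^2\log^2r$. Let $\delta_z(r)\in[0,1]$ be the proportion of the sphere $\p B_r(z)$ that lies outside $D$.

We need the following theorem of Friedland and Hayman \cite{FH}. If $\Sigma\subset\mathbb S^2$ is nonempty and open, and $a\ge0$ is such that $a(a+1)$ is its first Dirichlet eigenvalue, then
\begin{equation}\label{eq:FH}
a\ge2\Bigl(1-\frac{|\Sigma|}{4\pi}\Bigr).
\end{equation}

\begin{lemma}\label{lem:mono}
There is $C_0>0$ such that
\[
\Phi(z,r,e)=r^{-4}\bigl(I_+-C_0r^{9/4}\bigr)_+\bigl(I_--C_0r^{9/4}\bigr)_+
\]
satisfies
\begin{equation}\label{eq:WPhi}
W(z,r)\le\sup_e\Phi(z,r,e)+Cr^{1/8}
\end{equation}
and, for $0<r<R\le r_0$,
\begin{equation}\label{eq:mono}
\Phi(z,r,e)\le e^{-A(r,R)}\Phi(z,R,e)+C\int_r^Re^{-A(r,s)}s^{-7/8}\,ds,
\end{equation}
where $A(r,s)=4\int_r^s\delta_z(\tau)\,d\tau/\tau$.
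\end{lemma}

\begin{proof}
Translate $z$ to the origin, and let $v=(e\cdot U)_\pm$. The function $v$ is continuous and vanishes outside $D$. So we may test \eqref{eq:lap} with $(v-s)_+$ times a Lipschitz cutoff, and let $s\to0$. Let the cutoff tend to $|x|^{-1}\chi_{B_r}$. Using $v(0)=0$, we obtain for a.e.\ $r$
\[
I_\pm(r)=\frac1r\int_{\p B_r}\Bigl(v\,\p_rv+\frac{v^2}{2r}\Bigr)\pm\int_{B_r}Y\cdot\nabla\frac v{|x|}\mp\frac1{r^2}\int_{\p B_r}v\,Y\cdot x .
\]
By \eqref{eq:log}, the two terms containing $Y$ add up to at most $Cr^{5/2}\log(1/r)\le C_0r^{9/4}$ in absolute value.

Put $\tilde I_\pm=I_\pm-C_0r^{9/4}$ and consider a radius at which $\Phi>0$. The first integral above is then positive for both signs. Hence the disjoint open sets $\Sigma_\pm=\{\theta\in\mathbb S^2:\pm e\cdot U(r\theta)>0\}$ are nonempty. Let $a_\pm$ be their constants in \eqref{eq:FH}. Then
\[
I_\pm'\ge\frac1r\int_{\p B_r}\Bigl((\p_rv)^2+\frac{a_\pm(a_\pm+1)}{r^2}v^2\Bigr)
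\ge\frac{2a_\pm}{r^2}\int_{\p B_r}\Bigl(v\,\p_rv+\frac{v^2}{2r}\Bigr)\ge\frac{2a_\pm}r\tilde I_\pm .
\]
Since $|\Sigma_+|+|\Sigma_-|\le4\pi(1-\delta_z(r))$, \eqref{eq:FH} gives $a_++a_-\ge2+2\delta_z(r)$. Therefore
\[
\Phi'\ge\frac{4\delta_z(r)}r\Phi-Cr^{-4}r^{5/4}(I_++I_-)\ge\frac{4\delta_z(r)}r\Phi-Cr^{-7/8}.
\]
The function $\Phi$ is locally absolutely continuous in $r$, and $\Phi'=0$ a.e.\ on $\{\Phi=0\}$. So the last bound holds a.e., and \eqref{eq:mono} follows by integration. The estimate \eqref{eq:WPhi} follows from $I_\pm\le Cr^2\log^2r$.
\end{proof}

\subsection{Blowup solutions}\label{sec:blow}

We first show that $W$ controls how far $U$ is from being one-dimensional.

\begin{lemma}\label{lem:1D}
There is a unit vector $n=n(z,r)$ such that
\begin{equation}\label{eq:1D}
r^{-3}\int_{B_r(z)}|\nabla U-\chi\,n\otimes n|^2\le C\bigl(W(z,r)^{1/2}+r\bigr).
\end{equation}
\end{lemma}

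\begin{proof}
The function $e\mapsto I_+-I_-$ is continuous and odd on $\mathbb S^2$, so it has a zero on every great circle. Choose orthogonal zeros $e_1,e_2$, and complete them to an orthonormal basis with $e_3=n$. For $k=1,2$ and $e=e_k$,
\[
\frac1r\int_{B_r(z)}|\nabla U_k|^2\le I_++I_-=2(I_+I_-)^{1/2}\le2r^2W^{1/2}.
\]
The remaining entries of $\nabla U$ satisfy
\[
|\p_kU_3-\p_3U_k|\le|\gamma|\quad(k=1,2),\qquad \p_3U_3-\chi=g-\p_1U_1-\p_2U_2 .
\]
Finally, $|g|^2+|\gamma|^2\le Cr$ in $B_r(z)$.
\end{proof}

\begin{lemma}\label{lem:blow}
Suppose that $r_j\to0$ and $W(z_j,r_j)\to0$. Along a subsequence $n(z_j,r_j)$ converges, and for $n$ equal to its limit or to the negative of it,
\[
\chi(z_j+r_j\,\cdot\,)\to0\quad\text{in }L^1(B_1\cap\{x\cdot n<0\}).
\]
Consequently, there is $\delta_0>0$ such that
\begin{equation}\label{eq:thick}
W(z,r)+r\le\delta_0\quad\Longrightarrow\quad|B_r(z)\setminus D|\ge\tfrac14|B_r| .
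\end{equation}
\end{lemma}

\begin{proof}
Let $U^j(x)=U(z_j+r_jx)/r_j$ and $\chi^j(x)=\chi(z_j+r_jx)$. By \eqref{eq:1D}, the averages of $\nabla U^j$ over $B_1$ are bounded. The BMO bound and $U^j(0)=0$ then show that $U^j$ is bounded in $W^{1,4}(B_1)$. Along a subsequence, $U^j\to U^\infty$ weakly and uniformly, $\chi^j\rightharpoonup\theta\ge0$, and $n(z_j,r_j)\to n$.

By \eqref{eq:1D}, $\nabla U^\infty=\theta\,n\otimes n$. Hence
\[
U^\infty=\phi(x\cdot n)\,n,\qquad \phi(0)=0,\qquad \phi'(x\cdot n)=\theta\ge0 .
\]
Since $W(z_j,r_j)\to0$, lower semicontinuity shows that one of $(n\cdot U^\infty)_\pm$ vanishes identically. After replacing $n$ by $-n$ if necessary, $\phi\ge0$. Then $\phi=0$ on $(-1,0]$, so $\theta=0$ on the half ball $\{x\cdot n<0\}$. As $\chi^j\ge0$, weak convergence to zero there implies convergence in $L^1$. The implication \eqref{eq:thick} follows by contradiction.
\end{proof}

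\subsection{Non-degeneracy and flatness}\label{sec:flat}

From now on we assume that $G$ is not thin at $0$. Put $\beta=1/32$.

\begin{lemma}\label{lem:decay}
For all $z\in\p D$ near $0$ and all small $r$, we have $W(z,r)\le Cr^{1/8}$ and
\begin{equation}\label{eq:decay}
r^{-3}\int_{B_r(z)}|\nabla U-\chi\,n(z,r)\otimes n(z,r)|^2\le Cr^{2\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Since $G$ is not thin, at $z=0$ we have $A(r,s)\to\infty$ as $r\to0$, for each $s$. By \eqref{eq:mono} and dominated convergence, $\sup_e\Phi(0,r,e)\to0$.

By \eqref{eq:WPhi} and \eqref{eq:mono},
\[
W(z,r)+r\le\sup_e\Phi(z,R,e)+C_1R^{1/8}\qquad\text{for }r\le R .
\]
Fix $R$ so small that the right side is at most $\delta_0/2$ at $z=0$. The functions $I_\pm(z,R,e)$ are continuous in $z$, uniformly in $e$, because $|\nabla U|^2$ and $|x|^{-1}\chi_{B_R}$ belong to $L^2$. Hence \eqref{eq:thick} applies for all $z\in\p D$ near $0$ and all $r\le R$.

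For such $z$ and for $s\le R$, the annulus $B_s(z)\setminus B_{s/2}(z)$ meets the complement of $D$ in measure at least $|B_s|/8$. So $\int_{s/2}^s\delta_z(\tau)\,d\tau/\tau\ge1/24$. Since $1/(6\log2)>1/5$, it follows that $e^{-A(r,s)}\le C(r/s)^{1/5}$. Now \eqref{eq:mono} gives $\Phi(z,r,e)\le Cr^{1/8}$. The claims follow from \eqref{eq:WPhi} and \eqref{eq:1D}.
\end{proof}

Let $x\in D$ be near $0$, let $z$ be a nearest point of $\p D$, and put $d=|x-z|$. Then $B_d(x)\subset D\cap B_{2d}(z)$. Apply the interior Schauder estimate for \eqref{eq:lap} to $U$ minus a linear map with gradient $n(z,2d)\otimes n(z,2d)$. With \eqref{eq:decay}, this gives
\begin{equation}\label{eq:int}
|\nabla U(x)-n(z,2d)\otimes n(z,2d)|\le Cd^\beta,\qquad [\nabla U]_{C^\beta(B_{d/2}(x))}\le C .
\end{equation}
In particular, $U$ is Lipschitz near $0$.

\begin{lemma}\label{lem:dens}
There is $c>0$ such that $|D\cap B_r(x)|\ge cr^3$ for all $x\in\overline D$ near $0$ and all small $r$.
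\end{lemma}

\begin{proof}
Put $m(s)=|D\cap B_s(x)|$, and suppose that $m(r)\le cr^3$ with $c$ small. For $r/2\le t\le r$, the field $U$ vanishes on at least half of $B_t(x)$. The Sobolev--Poincar\'e inequality gives
\[
\int_{B_t(x)}|U|\le m(t)^{1/3}\|U\|_{L^{3/2}(B_t(x))}\le Cm(t)^{1/3}\int_{B_t(x)}|\nabla U|\le Cm(t)^{4/3}.
\]
Near $0$ we have $\dv U\ge\chi/2$, because $g$ is small there and vanishes outside $D$. Testing with a cutoff yields
\[
m(s)\le\frac{C}{t-s}\,m(t)^{4/3}\qquad\text{for }r/2\le s<t\le r .
\]
Thus $y_k=r^{-3}m(r/2+2^{-k-1}r)$ satisfies $y_{k+1}\le C2^ky_k^{4/3}$ and $y_0\le c$. If $c$ is small enough, then $y_k\to0$, so $m(r/2)=0$. This is impossible, since $x\in\overline D$ and $D$ is open.
\end{proof}

\subsection{Conclusions}\label{sec:concl}

\begin{proposition}\label{prop:C1}
If $G$ is not thin at $0$, then after a rotation $D=\{x_3>\eta(x')\}$ near $0$, with $\eta\in C^{1,\beta}$ and $\eta(0)=0$, $\nabla\eta(0)=0$. Moreover, each $\omega^j|_D$ extends to a $C^\beta$ function on $\overline D$ near $0$.
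\end{proposition}

\begin{proof}
Write $\Pi(z,r)=n(z,r)\otimes n(z,r)$. Suppose that $B_r(z)\subset B_{2r}(\tilde z)$, with $z,\tilde z\in\p D$ near $0$. Comparing \eqref{eq:decay} for the two balls on the set $D\cap B_r(z)$, and using Lemma \ref{lem:dens}, we get $|\Pi(z,r)-\Pi(\tilde z,2r)|\le Cr^\beta$. The same holds with $2r$ replaced by any radius in $[r,2r]$ for which the inclusion holds. Hence $\Pi(z)=\lim_{r\to0}\Pi(z,r)$ exists, and
\[
|\Pi(z,r)-\Pi(z)|\le Cr^\beta,\qquad |\Pi(z)-\Pi(\tilde z)|\le C|z-\tilde z|^\beta .
\]
By the first estimate in \eqref{eq:int}, $|\nabla U(x)-\Pi(z)|\le C|x-z|^\beta$ for $x\in D$ and $z\in\p D$ near $0$. Together with the second, this shows that $\nabla U|_D$ extends to a $C^\beta$ function on $\overline D$ near $0$. By Lemma \ref{lem:hess} and \eqref{eq:U}, the same is true of $\omega^j|_D$.

Apply Lemma \ref{lem:blow} with $z_j=0$, and rotate so that $n=e_3$. Then $\Pi(0)=e_3\otimes e_3$. By Lemma \ref{lem:dens}, each compact subset of the open lower half ball misses $r_j^{-1}\overline D$ for large $j$. So we can fix a small $r$ such that
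\[
\{|x'|\le r/4,\ x_3=-r/2\}\subset G,\qquad |\nabla U_3-e_3|\le\tfrac12\ \text{ in }D\cap B_r .
\]

Consider the cylinder $\{|x'|<r/4,\ |x_3|<r/2\}$. There the Lipschitz function $U_3$ is nondecreasing in every direction within angle $\pi/4$ of $e_3$. It vanishes on the bottom of the cylinder and outside $D$, and it is strictly increasing in $x_3$ inside $D$. Therefore $D=\{U_3>0\}$ in the cylinder, and near $0$ this set is the region above a Lipschitz graph.

Finally, $U_3\in C^{1,\beta}(\overline D)$ vanishes on this graph, and its gradient at $0$ is $e_3$. Extend $U_3|_{\overline D}$ across the graph as a $C^{1,\beta}$ function and apply the implicit function theorem.
\end{proof}

This proves the $C^{1,\beta}$ assertions of Theorems \ref{thm:1} and \ref{thm:2}.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}: higher regularity}

\begin{proposition}\label{prop:an}
Assume \eqref{eq:sys}, \eqref{eq:rank} and the conclusion of Proposition \ref{prop:C1}. If the coefficients of \eqref{eq:sys} are $C^\infty$, respectively analytic, then so is $\eta$ near $0$.
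\end{proposition}

We will show that the horizontal translates of $\eta$ solve a fixed point equation that depends smoothly on the translation. In this section ``smooth'' means $C^\infty$ or analytic, according to the hypothesis. Cutoff functions are only $C^\infty$; they act as fixed multipliers.

\begin{proof}
\emph{Step 1: rescaling.} Write $b^j(0)=(b^j_h,b^j_v)\in\R^2\times\R$, and regard $b^j_h$ also as a horizontal vector in $\R^3$. By \eqref{eq:sys}, the tangential part of $\omega^j$ and the normal part of $\omega^j-b^j$ vanish on $\p D$. Thus $\omega^j(0)=b^j_ve_3$.

Replace $\omega(x)$ by $\omega(\lambda x)$ and $D$ by $\lambda^{-1}D$, with $\lambda$ small. On $B_{10}$, the following are then $O(\lambda^\beta)$:
\begin{itemize}
\item $\eta$ in $C^{1,\beta}$, and $\omega^j-b^j_ve_3$ in $C^\beta(\overline D)$;
\item $b^j-b^j(0)$ and the coefficients of $F^j,f^j$, in every norm in which they are smooth.
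\end{itemize}
Let $\alpha=\beta/2$, let $B'_r$ denote discs in $\R^2$, and set
\[
Z=\overline{B'_2}\times[0,2],\qquad \mathcal X=C^{1,\alpha}(\overline{B_2'})\times C^\alpha(Z;\R^{3L}),\qquad \chi_+=\chi_{\{y_3>0\}} .
\]

\emph{Step 2: a family of flattenings.} Choose $\zeta\in C_c^\infty(B_1')$ and $\vartheta\in C_c^\infty(-1,1)$ with $\zeta(0)=\vartheta(0)=1$. For small $t\in\R^2$ and $\varphi\in C^{1,\alpha}(\overline{B_2'})$, put
\[
\Psi_{t,\varphi}(y)=\bigl(y'+t\zeta(y')\vartheta(y_3),\ y_3+\eta(y')+\varphi(y')\vartheta(y_3)\bigr).
\]
Let
\[
\varphi_t(y')=\eta(y'+t\zeta(y'))-\eta(y'),\qquad \Psi_t=\Psi_{t,\varphi_t}.
\]
For small $t$, the map $\Psi_t$ is a $C^1$ diffeomorphism. Locally it takes $\{y_3=0\}$ onto $\p D$ and $\{y_3>0\}$ onto $D$. It equals $\Psi_0$ outside a compact subset of $Z_1=B_1'\times(-1,1)$. On $Z$, define
\[
\theta_t^j=(D\Psi_t)^T\,\omega^j\circ\Psi_t,\qquad \sigma_t=\theta_t-\theta_0,\qquad X_t=(\varphi_t,\sigma_t).
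\]
The family $X_t$ is bounded in $C^{1,\beta}\times C^\beta$ and tends to $0$ uniformly as $t\to0$. By interpolation, $X_t\to0$ in $\mathcal X$.

For any $(t,X)$ near $(0,0)$, with $X=(\varphi,\sigma)\in\mathcal X$, write $\Psi=\Psi_{t,\varphi}$, $J=D\Psi$, $\adj J=(\det J)J^{-1}$ and $w^j=J^{-T}(\theta_0^j+\sigma^j)$. Set
\[
\mathcal B^j=\adj J\,(w^j-b^j\circ\Psi),\quad
\mathcal C^j=\adj J\,F^j(\Psi,w,1),\quad
\mathcal D^j=(\det J)\,f^j(\Psi,w,1).
\]
These are smooth maps of $(t,X)$ into the Banach algebra $C^\alpha(Z)$. Indeed, the rough functions $\eta$ and $\theta_0$ enter only as fixed data, and only the coefficients of \eqref{eq:sys} are composed with $\Psi$. At $X=X_t$, the transformation rules for curl and divergence turn \eqref{eq:sys} into
\begin{equation}\label{eq:flat}
\curl(\chi_+\theta^j_t)=\chi_+\mathcal C^j,\qquad \dv(\chi_+\mathcal B^j)=\chi_+\mathcal D^j\qquad\text{in }B_2'\times(-2,2).
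\end{equation}

\emph{Step 3: the linear part.} In the limit $\lambda=0$ we have $\eta=0$, $\theta_0^j=b^j_ve_3$ and $b^j=b^j(0)$. The derivative of $\mathcal B^j$ in $X$ at $(0,0)$ is then $\sigma^j+K^j\varphi$, where
\[
K^j\varphi=-b^j_v\nabla(\varphi\vartheta)-\varphi\vartheta'\,b^j_h+\vartheta\,(b^j_h\cdot\nabla\varphi)\,e_3 .
\]
Take $\zeta_1\in C_c^\infty(B_2'\times(-2,2))$ with $\zeta_1=1$ on $Z_1$, and define
\begin{gather*}
R^j=\zeta_1\bigl(\mathcal B^j(t,X)-\mathcal B^j(0,0)-\sigma^j-K^j\varphi\bigr),\\
\hat{\mathcal C}^j=\zeta_1\bigl(\mathcal C^j(t,X)-\mathcal C^j(0,0)\bigr),\qquad
\hat{\mathcal D}^j=\zeta_1\bigl(\mathcal D^j(t,X)-\mathcal D^j(0,0)\bigr).
\end{gather*}
These maps vanish at $(0,0)$. By Step 1, their $X$-derivatives there have norm $O(\lambda^\beta)$. Put
\[
\mathcal G^j(t,X)=\nabla\Gamma*(\chi_+\hat{\mathcal D}^j)-\curl\Gamma*(\chi_+\hat{\mathcal C}^j)-\nabla\dv\Gamma*(\chi_+R^j).
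\]
We use the Schauder estimate for Newtonian potentials up to a flat boundary \cite[Section 4.4]{GT}. It shows that $\mathcal G^j$ is $C^\alpha$ on each closed half space, with norm controlled by the $C^\alpha(Z)$ norms of the three densities. (For the lower half space, subtract the potential of a $C^\alpha$ extension of the density.) Since the densities have compact support, $\mathcal G^j$ decays like $|y|^{-2}$, with the same control.

At $X=X_t$, the differences multiplied by $\zeta_1$ are supported in $Z_1$, so the cutoff has no effect. Subtract \eqref{eq:flat} at $t=0$ from \eqref{eq:flat} at $t$. Recovering the compactly supported field $\chi_+\sigma_t^j$ from its divergence and curl, we find
\begin{equation}\label{eq:rep}
\chi_+\sigma_t^j=-\nabla\dv\Gamma*(\chi_+K^j\varphi_t)+\mathcal G^j(t,X_t)\qquad\text{in }\R^3 .
\end{equation}

\emph{Step 4: the equation on the boundary.} The last two terms of $K^j\varphi$ form a divergence free field. So, with $\delta$ the Dirac mass in $y_3$,
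\[
\dv(\chi_+K^j\varphi)=-b^j_v\Delta(\chi_+\varphi\vartheta)+b^j_v\varphi\,\delta'+(b^j_h\cdot\nabla\varphi)\,\delta
\]
for compactly supported $\varphi$. In $\{y_3<0\}$, the Fourier transform in $y'$ of the Newtonian potential of this distribution is
\[
-\frac{p_j(\xi)}{2|\xi|}\,e^{|\xi|y_3}\,\hat\varphi(\xi),\qquad p_j(\xi)=b^j_v|\xi|+i\,b^j_h\cdot\xi .
\]
The left side of \eqref{eq:rep} vanishes for $y_3<0$. Taking its third component and letting $y_3\uparrow0$ gives
\begin{equation}\label{eq:bdry}
p_j(D)\varphi_t=-2\,\mathcal G^j_3(t,X_t)(\,\cdot\,,0^-),\qquad j=1,\dots,L .
\end{equation}

For $\xi\neq0$,
\[
\sum_j|p_j(\xi)|^2=\sum_j\bigl((b^j_v)^2|\xi|^2+(b^j_h\cdot\xi)^2\bigr)>0 .
\]
Otherwise all $b^j(0)$ would be orthogonal to both $e_3$ and $\xi$, contrary to \eqref{eq:rank}. Let $k_j$ be the convolution kernel on $\R^2$ of the multiplier $\overline{p_j}/\sum_l|p_l|^2$. It is real, homogeneous of degree $-1$, and $C^\infty$ away from $0$. By the H\"older estimate for singular integrals, convolution with $k_j$ is bounded from the space of $C^\alpha(\R^2)$ functions decaying like $|y'|^{-2}$ into $C^{1,\alpha}(\overline{B_2'})$.

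\emph{Step 5: the fixed point equation.} Define $\mathcal T(t,X)=(\tilde\varphi,\tilde\sigma)\in\mathcal X$ by
\[
\tilde\varphi=-2\sum_jk_j*\mathcal G^j_3(t,X)(\,\cdot\,,0^-),\qquad
\tilde\sigma^j=\bigl(\mathcal G^j(t,X)-\nabla\dv\Gamma*(\chi_+\zeta_1K^j\tilde\varphi)\bigr)\big|_Z .
\]
By \eqref{eq:bdry} and \eqref{eq:rep}, $X_t=\mathcal T(t,X_t)$.

The map $\mathcal T$ is a bounded linear operator, independent of $\lambda$, applied to $(R^j,\hat{\mathcal C}^j,\hat{\mathcal D}^j)_j$. Hence it is smooth, $\mathcal T(0,0)=0$, and $\|D_X\mathcal T(0,0)\|\le C\lambda^\beta<1$ for small $\lambda$. By the implicit function theorem, the solutions of $X=\mathcal T(t,X)$ near $(0,0)$ form the graph of a smooth function of $t$. Since $X_t\to0$ in $\mathcal X$, this function is $t\mapsto X_t$. In particular, $t\mapsto\varphi_t(0)=\eta(t)$ is smooth near $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
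Theorem \ref{thm:2} follows from Lemma \ref{lem:system} and Propositions \ref{prop:C1} and \ref{prop:an}. For a Lipschitz domain, $G$ is quasiconvex near $x_0$ and is not thin there. So case (a) gives Theorem \ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
A plane wave has $\Ei=pe^{i\kappa d\cdot x}$ and $\Hi=d\times\Ei$, where $d\in\mathbb S^2$, $p\in\mathbb C^3\setminus\{0\}$ and $p\cdot d=0$. If $\mu=1$ or $\varepsilon=1$, then (N1) or (N2) holds at every boundary point. Otherwise, let $q$ be a nonzero vector among $\re\Ei(x_0)$ and $\im\Ei(x_0)$. The span in (N3) contains the independent vectors $q$ and $d\times q$. So the wave is non-degenerate everywhere on $\p D$, and nonscattering would make $\p D$ analytic by Theorem \ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Suppose that some incident wave is not scattered. By Theorem \ref{thm:1}, $\Ei=0$ on $\Sigma$. Let $u\not\equiv0$ be the real or imaginary part of a component of $\Ei$. As $u$ is analytic, there is a least $m\ge1$ such that some derivative of $u$ of order $m$ does not vanish identically on $\Sigma$. Then some derivative of order $m-1$ vanishes on $\Sigma$ and has nonzero gradient at a point of $\Sigma$. Near that point, the Lipschitz surface $\Sigma$ lies in an analytic surface. By invariance of domain, the two coincide locally. This contradicts the assumption on $\Sigma$.
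\end{proof}

\end{document}
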